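\documentclass{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ffl}{\mathfrak{l}}
\newcommand{\ffL}{\mathfrak{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

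\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Tate--Shafarevich groups of elliptic curves without isogenies]{Elements of given order in the Tate--Shafarevich groups\\ of a positive proportion of twists, without isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bhargava, Klagsbrun, Lemke Oliver, and Shnidman conjecture that, for every $m$, a positive proportion of the quadratic twists of an abelian variety over a number field have an element of order $m$ in their Tate--Shafarevich groups. Unless $m$ is a power of $2$, the cases in the literature rely on rational isogenies. For every $m$ we construct an elliptic curve over a number field which has no rational isogeny of prime degree, has surjective mod $m$ Galois representation, and satisfies the conjecture for $m$. When $m = p$ is an odd prime the proportion of twists is at least $1/(5p+5)$, which is the order of magnitude predicted by Delaunay. The curves are congruent to their own Galois conjugates.
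\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over a number field $K$. We denote the absolute Galois groups of $K$ and of a completion $K_v$ by $G_K$ and $G_v$. For each integer $m \geq 1$ the $m$-Selmer group and the Tate--Shafarevich group of $E/K$ are related by the exact sequence
\begin{equation}
  \label{eq:descent}
  0 \to E(K)/mE(K) \to \Sel_m(E/K) \to \Sha(E/K)[m] \to 0 .
\end{equation}
For $\delta \in K^\times/K^{\times 2}$ let $E^\delta$ be the corresponding quadratic twist. We order twists by the height $H(\delta) = \prod \Nm v$, the product being over the primes at which $\delta$ has odd valuation. By the \emph{proportion} of a set of twists we mean its lower density in this ordering. Our main result is the following.

\begin{theorem}
  \label{thm:main}
  For every integer $m \geq 2$ there exist a number field $K$ and an elliptic curve $E/K$ such that
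  \begin{enumerate}
  \item the mod $m$ Galois representation $G_K \to \GL_2(\bbZ/m\bbZ)$ attached to $E$ is surjective,
  \item $E$ admits no $K$-rational isogeny of prime degree, and
  \item for a positive proportion of $\delta \in K^\times/K^{\times 2}$ the curve $E^\delta/K$ has rank $0$ and $\Sha(E^\delta/K)$ contains an element of order $m$.
  \end{enumerate}
\end{theorem}

Bhargava, Klagsbrun, Lemke Oliver, and Shnidman~\cite[Conjecture~1.1]{BKLS} conjecture that, for every abelian variety over a number field and every $m$, a positive proportion of quadratic twists have an element of order $m$ in their Tate--Shafarevich groups. When $m$ is a power of $2$ this follows for many elliptic curves from the work of Smith~\cite{Smith}.

For an odd prime $p$, cases of the conjecture are proved in \cite{BKLS} and by Shnidman and Weiss~\cite{SW}. In particular \cite{BKLS} gives, for each $p$, examples of elliptic curves over number fields depending on $p$. These results, and all others that we know of in the literature, use an isogeny of $p$-power degree which is not self-dual. The Selmer group of such an isogeny is bounded below by a product of local factors, and so it is large for \emph{every} twist (with finitely many exceptions) in a suitable congruence class. If $E[p]$ is irreducible there is no such lower bound. The heuristics of Delaunay~\cite{Del} and of~\cite{PR,BKLPR} then predict that $p$-torsion occurs at random. Among twists of rank $0$ it should occur with probability
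\begin{equation}
  \label{eq:delaunay}
  1 - \prod_{i \geq 1} \left(1 - p^{1-2i}\right) = \frac{1}{p} + O\left(\frac{1}{p^{3}}\right).
\end{equation}

Theorem~\ref{thm:main} concerns this second situation, and for prime powers we obtain a lower bound of the predicted size. Write $\psi(m) = m\prod_{p \mid m}(1 + 1/p)$ for the number of cyclic subgroups of order $m$ in $(\bbZ/m\bbZ)^2$.

\begin{theorem}
  \label{thm:quant}
  If $m$ is a power of an odd prime, then $E/K$ in Theorem~\ref{thm:main} may be chosen so that the proportion in \textnormal{(iii)} is at least $1/(5\psi(m))$.
\end{theorem}

For $m = p$ the bound is $1/(5p+5)$, as a proportion of all twists. By \eqref{eq:delaunay} one expects roughly $1/(2p)$.

\begin{remark}
  Both theorems are unconditional. However, the field $K$ depends on $m$ and we do not bound its degree. We therefore do not settle the conjecture for any elliptic curve over $\bbQ$. Nor do we decide whether infinitely many primes occur in the Tate--Shafarevich groups of elliptic curves over $\bbQ$, which remains open (see~\cite{BC}).
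\end{remark}

In place of isogenies we use congruences.

\begin{defn}
  Elliptic curves $E/K$ and $E'/K$ are \emph{$M$-congruent} if there is a $G_K$-equivariant isomorphism $E[M] \to E'[M]$ which respects the Weil pairings.
\end{defn}

Congruences are the basis of the method of visibility of Cremona and Mazur~\cite{CM}. Fisher~\cite{Fis} and Frengley~\cite{Fre} use it to exhibit elements of order $7$, the latter by finding points on twists of the Klein quartic $X(7)$ and then passing to quadratic twists (see also~\cite{FL}). That method transfers Mordell--Weil points from a congruent abelian variety, typically one of rank at least $2$. Such twists are expected to have density zero. Our argument does not use Mordell--Weil points at all.

Suppose for simplicity that $m = p$ is an odd prime. Let $v \nmid p$ be a prime of split multiplicative reduction with $E[p] \subset E(K_v)$. The Selmer condition at $v$ is determined by the line $\mu_p \subset E[p]$ given by the Tate uniformisation. Replacing this line by each of the $p+1$ lines in $E[p]$ gives $p+1$ Selmer groups, and global duality shows that at least one of them is non-zero. The same holds for every twist $E^\delta$ with $\delta$ a square at $v$, although we have no way of telling which line works for a given $\delta$.

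We remove this ambiguity by symmetry. We construct $E$ over a cyclic extension $K/F$ in such a way that its conjugates are congruent to one another, have the same Selmer conditions away from $v$, and realise all $p+1$ lines at $v$. Conjugating the curve amounts to conjugating $\delta$. Hence $\Sel_p(E^\delta/K) \neq 0$ for at least $1/(p+1)$ of the twists in \emph{every} $\Gal(K/F)$-orbit of twists which are square at $v$. The conjugate curves also have equal $2$-Selmer groups, so Smith's theorem supplies many orbits on which the rank is $0$.

\subsection{Outline of the paper}
In Section~\ref{sec:twist} we recall the twists of the modular curve $X(M)$ and compare the Selmer conditions of congruent curves, following Mazur and Rubin~\cite{MR15}. The duality argument is given in Section~\ref{sec:pencil}.

In Section~\ref{sec:points} we adapt the method of Moret-Bailly~\cite{MB} to find algebraic points on a curve which meet a given divisor at exactly one prime outside a fixed finite set. We apply this in Section~\ref{sec:construct} to a Weil restriction of a twist of $X(M)$ to construct $E/K$.

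Finally, Theorems~\ref{thm:main} and~\ref{thm:quant} are proved in Section~\ref{sec:proof}.

\subsection{Notation}
Throughout we write $m = 2^k m_0$ with $m_0$ odd, and we put
\begin{equation*}
  M = 4m = 2^{k+2}m_0 \qquad\text{and}\qquad N = Mm_0 = 2^{k+2}m_0^2 .
\end{equation*}
The letter $a$ always denotes one of the two integers $2^{k+1}$ and $m_0$.

\section{The twist \texorpdfstring{$X_{E_0}(M)$}{X\_E0(M)} and local conditions}
\label{sec:twist}

\subsection{The modular curve and its cusps}
\label{sec:cusps}
Let $E_0/\bbQ$ be an elliptic curve. Let $Y = Y_{E_0}(M)$ be the twist of $Y(M)$ whose points over a field are the pairs $P = (E, \phi)$, where $\phi \colon E_0[M] \to E[M]$ is an $M$-congruence. Since $M \geq 3$ this is a fine moduli space. It is a smooth geometrically irreducible curve over $\bbQ$, and it has the rational point $P_0 = (E_0, \mathrm{id})$. We write $X$ for its smooth compactification.

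Suppose that $P = (E,\phi)$ is defined over a non-archimedean local field and that $j(E)$ is not integral. Over the algebraic closure $E$ is a Tate curve, and so contains a distinguished subgroup $\mu_M$. We put
\begin{equation*}
  T(P) = \phi^{-1}(\mu_M) \subset E_0[M],
\end{equation*}
and write $T_v(P)$ when we wish to indicate the place.

We use the standard description of $X$ near its cusps by the Tate curve (see \cite[Chapter~10]{KM}). Away from the primes dividing $M$ and the bad primes of $E_0$, the curve $X$ has a smooth proper model in which the cusps are \'etale. The cusps are defined over $\bbQ(E_0[M])$. There is a $G_\bbQ$-equivariant surjection $c \mapsto T(c)$ from the set of cusps to the set of cyclic subgroups of order $M$ in $E_0[M]$, with the following property. If $P \in Y(\Qbar)$ has the same reduction as $c$ at a prime of $\Qbar$ not above an excluded prime, then $j(P)$ is not integral there and $T(P) = T(c)$.

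\subsection{Comparing local conditions}
Let $K_v$ be a local field of characteristic zero, let $P = (E,\phi) \in Y(K_v)$, and let $\delta \in K_v^\times$. Then $\phi$ induces an isomorphism $E_0^\delta[M] \to E^\delta[M]$. We write
\begin{equation*}
  \cL_{a,v}(P,\delta) \subset H^1(G_v, E_0^\delta[a])
\end{equation*}
for the subgroup which corresponds to the image of $E^\delta(K_v)/aE^\delta(K_v)$ under the Kummer map. Thus, if $P$ and $\delta$ are defined over a number field $K$, we may regard $\Sel_a(E^\delta/K)$ as the subgroup of $H^1(G_K,E_0^\delta[a])$ cut out by the conditions $\cL_{a,v}(P,\delta)$.

\begin{lemma}
  \label{lemma:close}
  Suppose that $v$ is non-archimedean. There is a neighbourhood of $P_0$ in $Y(K_v)$ on which $\cL_{a,v}(P,\delta) = \cL_{a,v}(P_0,\delta)$ for every $\delta \in K_v^\times$.
\end{lemma}

\begin{proof}
  Since $K_v^\times/K_v^{\times 2}$ is finite we may fix $\delta$. Let $\cE \to Y$ be the twist by $\delta$ of the universal elliptic curve. Multiplication by $a$ makes $\cE$ a torsor over itself under $E_0^\delta[a]$. Taking fibres gives a locally constant map from $\cE(K_v)$ to the finite group $H^1(G_v,E_0^\delta[a])$, which is the Kummer map on each fibre of $\cE \to Y$. The morphism $\cE \to Y$ is smooth and proper, so $\cE(K_v) \to Y(K_v)$ is both open and closed. Therefore the set of $P$ for which $\cL_{a,v}(P,\delta)$ contains a given class is open and closed.
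\end{proof}

The next lemma is a variant of the local comparisons in~\cite{MR15}.

\begin{lemma}
  \label{lemma:same}
  Let $P = (E,\phi) \in Y(K_v)$. We have $\cL_{a,v}(P,\delta) = \cL_{a,v}(P_0,\delta)$ in each of the following cases:
  \begin{enumerate}
  \item $v$ is archimedean,
  \item $v \nmid M$ and both $E$ and $E_0$ have good reduction,
  \item $v \nmid M$, $E_0[M] \subset E_0(K_v)$, and $\delta$ is not a square in $K_v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (ii), if $K_v(\sqrt{\delta})/K_v$ is unramified then both groups are the group of unramified classes. We claim that in all remaining cases $E^\delta(K_v)/aE^\delta(K_v)$ is generated by the image of $E^\delta(K_v)[2]$.

  This is clear if $v$ is archimedean. Otherwise some element of $G_v$ acts on $E^\delta[M]$ as $-1$, so that $E^\delta(K_v)[M] = E^\delta(K_v)[2]$. Since $4 \mid M$, this is the whole of the $M$-primary torsion of $E^\delta(K_v)$. Since $v \nmid M$, the group $E^\delta(K_v)$ is the product of its $M$-primary torsion and an $M$-divisible group. The claim follows.

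  If $a = m_0$ we conclude that $\cL_{a,v}(P,\delta) = 0$. If $a = 2^{k+1}$ we conclude that $\cL_{a,v}(P,\delta)$ is the image of the connecting homomorphism on $H^0(G_v,E^\delta[2])$ attached to
  \begin{equation*}
    0 \to E^\delta[a] \to E^\delta[2a] \xrightarrow{\;a\;} E^\delta[2] \to 0 .
  \end{equation*}
  As $2a \mid M$, the map $\phi$ identifies this sequence with the one for $E_0^\delta$. The same descriptions apply to $P_0$.
\end{proof}

\begin{lemma}
  \label{lemma:tate}
  Let $P = (E,\phi) \in Y(K_v)$. Suppose that $E_0[M] \subset E_0(K_v)$, that $j(E)$ is not integral, and that $\delta$ is a square in $K_v$. Then
  \begin{equation*}
    \cL_{a,v}(P,\delta) = \Hom(G_v, T(P)[a]) \subset \Hom(G_v,E_0[a]) = H^1(G_v,E_0^\delta[a]).
  \end{equation*}
\end{lemma}

\begin{proof}
  The curve $E$ is the twist of a Tate curve by a character $\chi$ of order at most $2$, and $G_v$ acts on $E[M]/\mu_M \cong \bbZ/M\bbZ$ through $\chi$. Hence $\chi$ is trivial and $E(K_v) = K_v^\times/q^\bbZ$. The Kummer map for $E$ is induced by that for $\mathbb{G}_m$, and so its image is $H^1(G_v,\mu_a)$.
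\end{proof}

\section{A pencil of Selmer groups}
\label{sec:pencil}
We now vary the Selmer condition at one prime. The input is the familiar fact that global classes span a maximal isotropic subgroup of local cohomology (cf.~\cite{PR,KMR}).

\begin{prop}
  \label{prop:pencil}
  Let $A$ be an elliptic curve over a number field $K$ with $A(K)[m_0] = 0$. Let $v \nmid m_0$ be a prime with $A[m_0^2] \subset A(K_v)$. Then there exist a cyclic subgroup $C \subset A[m_0]$ of order $m_0$ and a class $\xi \in H^1(G_K,A[m_0])$ of order $m_0$ such that
  \begin{enumerate}
  \item $\xi$ lies in the image of the local Kummer map at every place other than $v$, and
  \item the restriction of $\xi$ to $G_v$ lies in $\Hom(G_v,C)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By the Chinese remainder theorem we may assume that $m_0 = p^e$ with $p$ an odd prime. For $1 \leq j \leq 2e$ put
  \begin{equation*}
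    R_j = \ker\Big( H^1(G_K,A[p^j]) \to \prod_{w \neq v} H^1(G_w,A) \Big),
  \end{equation*}
  and let $R_j^0$ be the kernel of the restriction map $R_j \to H^1(G_v,A[p^j])$. Since $A(K)[p] = 0$, the inclusion $A[p^j] \subset A[p^{2e}]$ identifies $R_j$ with $R_{2e}[p^j]$, and it maps $R_j^0$ into $R_{2e}^0$.

  By the Weil pairing $K_v$ contains $\mu_{p^{2e}}$, so $K_v^\times/K_v^{\times p^j} \cong (\bbZ/p^j\bbZ)^2$. Therefore $H^1(G_v,A[p^j])$ has order $p^{4j}$. The Kummer conditions are self-dual, so by Poitou--Tate duality the image of $R_j$ in this group is its own orthogonal complement for the local Tate pairing (see \cite[Lemma~I.6.15]{Milne}). In particular $|R_j| = p^{2j}|R_j^0|$. It follows that $|R_{2e}| > |R_{2e-1}|$, and so there is an element $x \in R_{2e}$ of order $p^{2e}$.

  Choose a basis $\chi_1,\chi_2$ of $\Hom(G_v,\bbZ/p^{2e}\bbZ)$ and write the restriction of $x$ to $G_v$ as $\chi_1 \otimes Q_1 + \chi_2 \otimes Q_2$ with $Q_1,Q_2 \in A[p^{2e}]$. The cup product on $\Hom(G_v,\bbZ/p^{2e}\bbZ)$ is perfect and alternating. The Tate pairing of $x$ with itself is thus a unit multiple of $2\det(Q_1,Q_2)$, where the determinant is taken in any basis of $A[p^{2e}]$. This pairing vanishes and $p$ is odd, so $\det(Q_1,Q_2) \equiv 0 \pmod{p^{2e}}$.

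  The matrix with columns $Q_1,Q_2$ therefore has elementary divisors $p^r$ and $p^s$ with $r \leq s \leq 2e$ and $r + s \geq 2e$. In particular $s \geq e$, and so $p^eQ_1$ and $p^eQ_2$ generate a cyclic subgroup of $A[p^e]$. Let $C$ be a cyclic subgroup of order $p^e$ which contains it. Then $\xi = p^ex \in R_e$ has order $p^e$ and satisfies (i) and (ii).
\end{proof}

\section{Finding points which are non-integral at a single prime}
\label{sec:points}
A point of $Y$ will usually meet the cusps at many primes, and at each of these the Selmer conditions of its conjugates may differ. The following proposition allows us to confine this to one prime. Its proof follows Moret-Bailly's use of generalised Jacobians~\cite{MB}. The difference is that we prescribe a non-unit, rather than a unit, as the value of a function along the boundary.

Let $B/\bbQ$ be a smooth projective geometrically irreducible curve. Let $D \subset B$ be a non-empty finite reduced subscheme, and let $b_0 \in B(\bbQ)$ be a point outside $D$. Let $S$ be a finite set of primes such that $B$ has a smooth projective model $\cB$ over $\bbZ[1/S]$ in which the closure of $D \cup \{b_0\}$ is \'etale. Write $\cD$ for the closure of $D$.

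\begin{prop}
  \label{prop:points}
  For each $w \in S$ let $\Omega_w$ be an open neighbourhood of $b_0$ in $(B \setminus D)(\bbQ_w)$. Let $\ell \notin S$ be a prime and let $\bar{c} \in \cD(\bbF_\ell)$. Then there exist a number field $F$, a point $b \in (B \setminus D)(F)$, and a prime $\ffl$ of $F$ with $F_\ffl = \bbQ_\ell$ such that
  \begin{enumerate}
  \item each $w \in S$ splits completely in $F$, and every embedding $F \to \bbQ_w$ sends $b$ into $\Omega_w$,
  \item $b$ reduces to $\bar{c}$ modulo $\ffl$, and
  \item $b$ does not reduce into $\cD$ at any prime of $F$ other than $\ffl$ and those above $S$.
  \end{enumerate}
\end{prop}

We first solve the problem locally at $S$.

\begin{lemma}
  \label{lemma:local-fn}
  Let $w \in S$. For every sufficiently divisible positive integer $d$ there is a function $f_w \in \bbQ_w(B)$ which is equal to $1$ on $D$ and has divisor $x_1 + \dots + x_d - db_0$, where the $x_i$ are distinct points of $\Omega_w \setminus \{b_0\}$.
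\end{lemma}

\begin{proof}
  Let $J$ be the generalised Jacobian of $B$ with modulus $D$. It classifies degree zero divisors prime to $D$, modulo the divisors of functions which are equal to $1$ on $D$. Fix $h \geq \max(1,\dim J)$. The morphism
  \begin{equation*}
    s \colon (B \setminus D)^h \to J, \qquad (x_i) \mapsto \sum_i (x_i - b_0),
  \end{equation*}
  is dominant, and hence generically smooth. After shrinking $\Omega_w$ we may assume that $s(\Omega_w^h)$ lies in a compact open subgroup $H$ of $J(\bbQ_w)$.

  Let $U \subset \Omega_w^h$ be the open set of tuples at which $s$ is smooth and whose entries are distinct from one another and from $b_0$. It is non-empty because $\Omega_w^h$ is Zariski dense. Then $s(U)$ is open, and so contains a coset $y + H'$ of an open subgroup $H' \subset H$. Let $r \geq 3$ be a multiple of $[H:H']$. Both $y$ and $(1-r)y$ lie in $s(U)$, so
  \begin{equation*}
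    \Phi = \{ (u_1,\dots,u_r) \in U^r : s(u_1) + \dots + s(u_r) = 0 \}
  \end{equation*}
  is non-empty. The projection from $\Phi$ to any two factors $U \times U$ is open, since $s$ is a submersion on a third factor. The locus in $\Phi$ where two of the $u_i$ share an entry is therefore closed and nowhere dense.

  A point of $\Phi$ outside this locus gives $d = hr$ distinct points $x_i$ for which $\sum (x_i - b_0)$ is the divisor of a function equal to $1$ on $D$. This function is unique, and hence defined over $\bbQ_w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
  Choose $d > 2g(B) - 2 + 2\deg D$ so that Lemma~\ref{lemma:local-fn} applies for every $w \in S$. Put $W = H^0(\cB,\cO(db_0))$ and $W_0 = H^0(\cB,\cO(db_0 - \cD))$. These are free $\bbZ[1/S]$-modules of finite rank. By Riemann--Roch on the fibres, $H^1(\cB,\cO(db_0 - 2\cD)) = 0$. Hence the restriction map $W \to \cO(\cD)$ is surjective, and $W_0$ surjects onto the cotangent space of $\cB_{\bbF_\ell}$ at $\bar{c}$. Fix a linear section $\iota \colon \cO(\cD) \to W$.

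  The ring $\cO(\cD)$ is a product of rings of $S$-integers in number fields, and $\bar{c}$ corresponds to a maximal ideal $\mathfrak{c}$ with residue field $\bbF_\ell$. By the finiteness of class groups, some positive power of $\mathfrak{c}$ has a generator which is a unit at every prime above $S$. Raising it to a suitable power, we obtain a generator $\alpha$ of a positive power of $\mathfrak{c}$ which is as close as we wish to $1$ in $\cO(\cD) \otimes \bbQ_w$ for every $w \in S$.

  The ring $\bbZ[1/S]$ is dense in $\bbZ_\ell \times \prod_{w \in S}\bbQ_w$. We may therefore choose $f_0 \in W_0$ close to $f_w - \iota(1)$ for each $w \in S$, and such that
  \begin{equation*}
    f = \iota(\alpha) + f_0
  \end{equation*}
  has non-zero differential at $\bar{c}$ on $\cB_{\bbF_\ell}$. If the approximations are close enough, then for each $w \in S$ the implicit function theorem shows that $f$ has $d$ distinct zeros in $\Omega_w$. These are all of its zeros, because $f$ has degree at most $d$.

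  The restriction of $f$ to $\cD$ is $\alpha$. So $f$ has no zero on $D$, and its reduction modulo $\ell$ has a simple zero at $\bar{c}$. By Hensel's lemma exactly one zero $b \in B(\Qbar_\ell)$ of $f$ reduces to $\bar{c}$, and it is $\bbQ_\ell$-rational. Let $F = \bbQ(b) \subset \bbQ_\ell$ and let $\ffl$ be the prime given by this inclusion. Then (ii) holds, and (i) holds because every conjugate of $b$ is a zero of $f$.

  For (iii), let $w \notin S$ and suppose that an embedding $F \to \Qbar_w$ sends $b$ to a point which reduces into $\cD$. Then $\alpha$ vanishes at the reduction. Hence $w = \ell$ and the reduction is $\bar{c}$. By uniqueness the image of $b$ is $b$ itself, so the embedding is the one which defines $\ffl$.
\end{proof}

\section{Constructing an elliptic curve congruent to its conjugates}
\label{sec:construct}
From now on we fix an elliptic curve $E_0/\bbQ$ such that
\begin{itemize}
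\item the mod $N$ Galois representation of $E_0$ is surjective,
\item $E_0$ has multiplicative reduction at $11$, with minimal discriminant of valuation $1$, and
\item $E_0$ has potentially good reduction at $2$, and inertia at $2$ acts on $E_0[3]$ through the quaternion group of order $8$.
\end{itemize}
The last two conditions are open and non-empty in the $11$-adic and $2$-adic topologies. For instance, $y^2 = x^3 - x$ satisfies the third (see~\cite{Kraus}). The generic Weierstrass curve has surjective mod $N$ representation, so $E_0$ exists by Hilbert's irreducibility theorem with weak approximation~\cite[Section~3.5]{Serre}.

If $\tau$ is an automorphism of a number field $K$ and $P = (E,\phi) \in Y(K)$, then $\tau P$ is again a point of $Y(K)$. We write $\tau E$ for its underlying elliptic curve.

\begin{prop}
  \label{prop:curve}
  There exist a cyclic extension of number fields $K/F$ with Galois group $\Gamma$, a point $P = (E,\phi) \in Y(K)$, and a $\Gamma$-orbit $\Sigma$ of primes of $K$ not dividing $11N$, with the following properties.
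  \begin{enumerate}
  \item The mod $M$ representation of $E/K$ is surjective, and $E$ has no $K$-rational isogeny of prime degree. At the primes above $11$ it has multiplicative reduction, with minimal discriminant of valuation $1$.
  \item If $v \notin \Sigma$ is any place, then $\cL_{a,v}(\tau P,\delta) = \cL_{a,v}(P_0,\delta)$ for all $\tau \in \Gamma$ and $\delta \in K_v^\times$.
  \item If $v \in \Sigma$, then $E_0[N] \subset E_0(K_v)$ and each $j(\tau E)$ is non-integral at $v$. The group $T_v(\tau P)[2^{k+1}]$ does not depend on $\tau$. Each cyclic subgroup of order $m_0$ in $E_0[m_0]$ is equal to $T_v(\tau P)[m_0]$ for exactly $|\Gamma|/\psi(m_0)$ elements $\tau \in \Gamma$.
  \item If $m_0$ is a power of a prime, then $\Sigma$ consists of a single prime.
  \end{enumerate}
\end{prop}

\begin{proof}
  \emph{Step 1: a Weil restriction.} We first choose an integer $n$. Suppose that $m_0 = p^e$ with $e \geq 1$, and let $\cO$ be the ring of integers of the unramified quadratic extension of $\bbQ_p$. The group $\cO^\times/\bbZ_p^\times \cong \bbZ/(p+1)\bbZ \times \bbZ_p$ is procyclic and acts transitively on $\bbP^1(\bbZ_p)$. Hence there is an element $g \in \GL_2(\bbZ/N\bbZ)$, congruent to $1$ modulo $2^{k+2}$, whose powers permute the cyclic subgroups of order $m_0$ transitively. In this case let $n$ be the order of $g$. In all other cases let $n = \psi(m_0)$.

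  Choose a prime congruent to $1$ modulo $n$ which does not divide $N$ and at which $E_0$ has good reduction. Let $L/\bbQ$ be the subfield of degree $n$ of the corresponding cyclotomic field, and put $\Gamma = \Gal(L/\bbQ) = \langle \sigma \rangle$. By considering ramification we see that $\Lambda = L(E_0[N])$ has Galois group $\Gamma \times \GL_2(\bbZ/N\bbZ)$ over $\bbQ$.

  Let $Z$ and $Z^\circ \subset Z$ be the Weil restrictions of $X_L$ and $Y_L$ from $L$ to $\bbQ$. A point of $Z(\Qbar)$ is a tuple $(z_\tau)_{\tau \in \Gamma}$ of points of $X(\Qbar)$, and $\gamma \in G_\bbQ$ acts by $(\gamma z)_\tau = \gamma(z_{\gamma^{-1}\tau})$. If $F$ is a number field linearly disjoint from $L$, then $Z(F) = X(FL)$, and $P \in X(FL)$ corresponds to the tuple $(\tau P)_\tau$. In particular $P_0$ gives a point $b_0 \in Z^\circ(\bbQ)$.

  \emph{Step 2: a tuple of cusps.} We claim that there are a tuple of cusps $c = (c_\tau) \in Z(\Lambda)$ and an element $\gamma \in \Gal(\Lambda/\bbQ)$ such that
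  \begin{enumerate}[label=(\alph*)]
  \item $T(c_\tau)[2^{k+1}]$ is independent of $\tau$, and $T(c_\tau)[m_0]$ runs over the cyclic subgroups of order $m_0$, each occurring equally often, and
  \item $\gamma c = c$, and $\gamma$ has the same order as its restriction to $L$.
  \end{enumerate}
  In the prime power case take $\gamma = (\sigma,g)$, choose any cusp $c_1$, and put $c_{\sigma^i} = \gamma^ic_1$. In the other cases take $\gamma = 1$, and choose the $\psi(m_0)$ cusps $c_\tau$ to satisfy (a). This is possible because $c \mapsto T(c)$ is surjective.

  \emph{Step 3: choosing the point.} By Bertini's theorem~\cite{AK} there is a smooth projective geometrically irreducible curve $B \subset Z$, defined over $\bbQ$, which passes through $b_0$ and $c$. Let $D = B \setminus Z^\circ$ with its reduced structure. It is finite and contains $c$.

  Choose a finite set of primes $S$ and a model $\cB$ as in Section~\ref{sec:points}. We take $S$ so large that
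  \begin{itemize}
  \item $S$ contains the primes dividing $N$, the bad primes of $E_0$, and the primes ramified in $L$,
  \item every conjugacy class of $\Gal(\Lambda/\bbQ)$ is the Frobenius class of an unramified prime in $S$, and
  \item the projections $B_L \to X_L$ extend to the smooth models over $\cO_L[1/S]$, and their composites with $j$ are regular away from $\cD$.
  \end{itemize}

  For $w \in S$ we have $Z^\circ(\bbQ_w) = \prod_{u \mid w} Y(L_u)$. For each $u$ choose an open neighbourhood $U_u$ of $P_0$ in $Y(L_u)$ on which Lemma~\ref{lemma:close} holds for both values of $a$. If $u \mid 11$ we shrink $U_u$ so that its curves have multiplicative reduction with minimal discriminant of valuation $1$. If $u \mid 2$ we shrink it so that its curves have potentially good reduction and have $3$-torsion isomorphic to $E_0[3]$. These are open conditions, and $L$ is unramified at $2$ and $11$. Put $\Omega_w = B(\bbQ_w) \cap \prod_{u \mid w} U_u$.

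  By the Chebotarev density theorem there is a prime $\ffL$ of $\Qbar$, above a prime $\ell \notin S$, whose Frobenius element in $\Gal(\Lambda/\bbQ)$ is $\gamma$. We use it to embed $\Qbar$ in $\Qbar_\ell$. By (b) we have $c \in D(\bbQ_\ell)$. Let $\bar{c}$ be its reduction, and let $F \subset \Qbar \cap \bbQ_\ell$, $b$, and $\ffl$ be given by Proposition~\ref{prop:points}.

  Every prime of $S$ splits completely in the Galois closure of $F \cap \Lambda$, so $F \cap \Lambda = \bbQ$. Hence $K = FL$ is cyclic over $F$ with group $\Gamma$, and $b$ corresponds to a point $P = (E,\phi) \in Y(K)$. We let $\Sigma$ be the set of primes of $K$ above $\ffl$.

  \emph{Step 4: verification.} Since $F \cap \Lambda = \bbQ$, the mod $N$ representation of $E_0$ remains surjective over $K$. Hence so is the mod $M$ representation of $E$, and in particular $E[2]$ is irreducible. If $r$ is an odd prime, then inertia at a prime above $2$ acts on $E[r]$ through the same finite quotient as on $E[3]$, and does so faithfully~\cite[\S2]{ST}. This quotient is the quaternion group, so $E[r]$ is irreducible. The assertion about $11$ holds by the choice of $\Omega_{11}$. This proves (i).

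  Let $v$ lie above $w \in S$. Then $K_v = L_u$ for some $u \mid w$, and $P \in U_u$. So (ii) holds at $v$ for $\tau = 1$. For general $\tau$ it follows from the same statement at $\tau^{-1}v$, because $E_0$ is defined over $\bbQ$. Next let $v \notin \Sigma$ be a prime which is not above $S$. Then $j(\tau E)$ is integral at $v$ by Proposition~\ref{prop:points}(iii), and $(\tau E)[M] \cong E_0[M]$ is unramified. Since $M \geq 3$, the curve $\tau E$ has good reduction~\cite[\S2]{ST}. At these primes, and at the archimedean places, (ii) follows from Lemma~\ref{lemma:same}.

  Finally let $v \in \Sigma$ be the prime below $\ffL$. As $F_\ffl = \bbQ_\ell$, the field $K_v$ is the unramified extension of $\bbQ_\ell$ whose degree is the order of $\gamma|_L$. By (b) it follows that $E_0[N] \subset E_0(K_v)$. The point $\tau P$ has the same reduction as $c_\tau$ modulo $\ffL$. Thus (iii) holds at $v$ by (a) and Section~\ref{sec:cusps}, and it holds at the other primes of $\Sigma$ by conjugation. In the prime power case $\gamma|_L$ generates $\Gamma$, so $\ffl$ is inert in $K$. This proves (iv).
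\end{proof}

\section{Proving Theorems~\ref{thm:main} and~\ref{thm:quant}}
\label{sec:proof}
Let $K/F$, $\Gamma$, $P = (E,\phi)$, and $\Sigma$ be as in Proposition~\ref{prop:curve}. The group $\Gamma$ acts on $K^\times/K^{\times 2}$ and preserves the height $H$.

\subsection{Selmer groups in an orbit of twists}

\begin{prop}
  \label{prop:orbit}
  Let $\delta \in K^\times/K^{\times 2}$.
  \begin{enumerate}
  \item The groups $\Sel_{2^{k+1}}(E^{\delta'}/K)$, for $\delta'$ in the orbit $\Gamma\delta$, are all isomorphic.
  \item Suppose that $\delta$ is a square at exactly one prime of $\Sigma$. Then $\Sel_{m_0}(E^{\delta'}/K)$ contains an element of order $m_0$ for at least $|\Gamma\delta|/\psi(m_0)$ elements $\delta' \in \Gamma\delta$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For each $\tau \in \Gamma$, transport of structure gives an isomorphism
  \begin{equation}
    \label{eq:transport}
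    \Sel_a\big((\tau E)^\delta/K\big) \cong \Sel_a\big(E^{\tau^{-1}\delta}/K\big).
  \end{equation}

  Let $a = 2^{k+1}$. We claim that $\cL_{a,v}(\tau P,\delta)$ is independent of $\tau$ for every place $v$. For $v \notin \Sigma$ this is Proposition~\ref{prop:curve}(ii). For $v \in \Sigma$ it follows from Proposition~\ref{prop:curve}(iii), together with Lemma~\ref{lemma:same}(iii) if $\delta$ is not a square at $v$, or Lemma~\ref{lemma:tate} if it is. So the left hand side of \eqref{eq:transport} is independent of $\tau$, which proves (i).

  Now let $a = m_0$, and let $v$ be the unique prime of $\Sigma$ at which $\delta$ is a square. By Proposition~\ref{prop:curve}(ii) and Lemma~\ref{lemma:same}(iii), every $(\tau E)^\delta$ has the same local conditions as $E_0^\delta$ away from $v$. The module $E_0^\delta[p]$ is irreducible for each $p \mid m_0$, and $m_0^2 \mid N$. We may therefore apply Proposition~\ref{prop:pencil} to $A = E_0^\delta$, obtaining a subgroup $C$ and a class $\xi$ of order $m_0$.

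  By Lemma~\ref{lemma:tate}, the class $\xi$ lies in $\Sel_{m_0}((\tau E)^\delta/K)$ whenever $T_v(\tau P)[m_0] = C$. By Proposition~\ref{prop:curve}(iii) this holds for $|\Gamma|/\psi(m_0)$ elements $\tau$. The fibres of the map $\tau \mapsto \tau^{-1}\delta$ all have the same size, so (ii) follows from \eqref{eq:transport}.
\end{proof}

\subsection{Twists of rank zero}
Let $V$ be the set consisting of the archimedean places of $K$, the primes above $2$, and the bad primes of $E$. It contains $\Sigma$ and the primes above $11$. By a \emph{local class} we mean the set of all $\delta$ with a prescribed image in $\prod_{v \in V} K_v^\times/K_v^{\times 2}$.

When $\delta$ is ordered by height, its components at the places of $V$ are independently distributed and every local class has positive density. At an odd prime $v$ each of the two unit square classes has density
\begin{equation}
  \label{eq:density}
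  \frac{\Nm v}{2(\Nm v + 1)} .
\end{equation}
These facts are standard, see for example~\cite{Wood}.

\begin{lemma}
  \label{lemma:parity}
  The parity of $\dim_{\bbF_2}\Sel_2(E^\delta/K)$ is constant on each local class. Let $v_1$ be a prime above $11$. If two local classes agree away from $v_1$, and their components at $v_1$ are the two unit square classes, then their parities are opposite.
\end{lemma}

\begin{proof}
  This is a consequence of a formula of Kramer (cf.~\cite{KMR}). Let $\Delta$ be the discriminant of a model of $E$. Let $i_v(\delta)$ be the $\bbF_2$-dimension of the cokernel of the norm map $E(K_v(\sqrt{\delta})) \to E(K_v)$. By \cite[Theorem~2.7]{MR10},
  \begin{equation*}
    \dim\Sel_2(E^\delta/K) \equiv \dim\Sel_2(E/K) + \sum_v i_v(\delta) \pmod 2 .
  \end{equation*}
  For $v \notin V$ the integer $i_v(\delta)$ is $0$ if $\delta$ has even valuation and is $\dim E(K_v)[2]$ otherwise \cite[Lemmas~2.10 and~2.11]{MR10}. In both cases $(-1)^{i_v(\delta)}$ is the Hilbert symbol $(\Delta,\delta)_v$. By Hilbert reciprocity the parity is therefore determined by
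  \begin{equation*}
    \prod_{v \in V} (-1)^{i_v(\delta)}(\Delta,\delta)_v .
  \end{equation*}
  The factor at $v_1$ is $1$ if $\delta$ is a square there. Suppose instead that $\delta$ is a non-square unit at $v_1$. The reduction is multiplicative and $\Delta$ has odd valuation, so $i_{v_1}(\delta) = 0$ by \cite[Lemma~2.10]{MR10}, whereas $(\Delta,\delta)_{v_1} = -1$.
\end{proof}

Since $\Gal(K(E[2])/K) \cong S_3$, the following theorem applies to $E/K$. On each local class the height used by Smith is a constant multiple of $H$.

\begin{theorem}[{Smith \cite[Theorem~2.14 and Example~3.3]{Smith}}]
  \label{thm:smith}
  Consider a local class on which $\dim_{\bbF_2}\Sel_2(E^\delta/K)$ is even. Then $\Sel_{2^\infty}(E^\delta/K)$ is finite for all $\delta$ in the class outside a set of density zero. For each $j \geq 1$, it is isomorphic to $(\bbZ/2^j\bbZ)^2$ for a subset of the class of positive density.
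\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}]
  Parts (i) and (ii) of Theorem~\ref{thm:main} are contained in Proposition~\ref{prop:curve}(i). For (iii), let $\cT$ be the set of $\delta$ which are squares at exactly one prime of $\Sigma$ and for which
  \begin{itemize}
  \item $\dim_{\bbF_2}\Sel_2(E^\delta/K)$ is even, if $k = 0$, or
  \item $\Sel_{2^{k+1}}(E^\delta/K) \cong (\bbZ/2^k\bbZ)^2$, if $k \geq 1$.
  \end{itemize}
  By Lemma~\ref{lemma:parity} there is a local class of even parity with the required behaviour at $\Sigma$. As $E^\delta(K)[2] = 0$, the group $\Sel_{2^{k+1}}(E^\delta/K)$ is the $2^{k+1}$-torsion of $\Sel_{2^\infty}(E^\delta/K)$. Hence, using Theorem~\ref{thm:smith} when $k \geq 1$, the set $\cT$ has lower density $\rho > 0$.

  By Proposition~\ref{prop:orbit}(i) the set $\cT$ is a union of $\Gamma$-orbits, and the height is constant on each orbit. By Proposition~\ref{prop:orbit}(ii), the set $\cT'$ of those $\delta \in \cT$ for which $\Sel_{m_0}(E^\delta/K)$ has an element of order $m_0$ has lower density at least $\rho/\psi(m_0)$. For $\delta \in \cT'$ the group $\Sel_m(E^\delta/K)$ has an element of order $m$.

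  Every $\delta \in \cT$ has $2$-Selmer group of even dimension. By Theorem~\ref{thm:smith}, after removing a set of density zero from $\cT'$, every $E^\delta$ with $\delta \in \cT'$ has rank $0$. Moreover $E^\delta(K)$ is torsion-free, because $E$ has no isogeny of prime degree. So $E^\delta(K) = 0$, and \eqref{eq:descent} shows that $\Sha(E^\delta/K)$ contains an element of order $m$. This proves Theorem~\ref{thm:main}.

  Suppose now that $m$ is a power of an odd prime. Then $k = 0$ and $\Sigma = \{v\}$. Since $\mu_N \subset K_v$ and $N \geq 36$, we have $\Nm v \geq 37$. Fix the components of $\delta$ at all places of $V$ other than $v_1$, with $\delta$ a square at $v$. By Lemma~\ref{lemma:parity}, one of the two unit classes at $v_1$ then gives even parity. As $\Nm v_1 \geq 11$, it follows from \eqref{eq:density} that
  \begin{equation*}
    \rho \;\geq\; \frac{\Nm v}{2(\Nm v+1)} \cdot \frac{\Nm v_1}{2(\Nm v_1+1)} \;\geq\; \frac{37}{76}\cdot\frac{11}{24} \;>\; \frac{1}{5}.
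  \end{equation*}
  This proves Theorem~\ref{thm:quant}.
\end{proof}

\end{document}
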